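\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\HP{{\mathbb H}P}
\newcommand\Lie[1]{\mathcal{L}_{#1}}
\newcommand\YM{\mathrm{YM}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\tr{\operatorname{tr}}
\newcommand\wt{\widetilde}

\begin{document}

\title[Yang--Mills instability in every conformal class]{Yang--Mills Unstable Metrics in Every Conformal Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed Riemannian manifold is Yang--Mills unstable if every weakly stable Yang--Mills connection over it, with any compact structure group, is flat. We prove that in dimension at least five, if $f$ is a Morse function without critical points of index $2$, $3$ or $4$ and $g$ is any metric, then $e^{-2tf}g$ is Yang--Mills unstable for all large $t$. Hence every conformal class contains an unstable metric whenever $\pi_1$ is free and $\pi_2=\pi_3=\pi_4=0$. This condition is also necessary if one requires that isotopies can make the energy of every connection arbitrarily small. Without that requirement it is not necessary: every conformal class on $\HP^m$, $m\ge2$, contains an unstable metric. Finally, we show that a simply connected Yang--Mills unstable manifold need not be harmonically unstable.
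\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Averaging the second variation over a family of vector fields is one of the few general ways to exclude stable solutions of a geometric variational problem. Lawson \& Simons \cite{LS} used it to show that round spheres contain no stable minimal submanifolds. In gauge theory it gives Simons' theorem that a weakly stable Yang--Mills connection over the round sphere $S^n$, $n\ge5$, is flat \cite{BLS,BL}.

Following Kobayashi, Ohnita \& Takeuchi \cite{KOT}, a closed Riemannian manifold is called {\em Yang--Mills unstable} if the conclusion of Simons' theorem holds for all principal bundles over it with compact structure group. They began the classification of such manifolds, and added to the list the Cayley plane, $E_6/F_4$, and certain submanifolds of spheres and Euclidean spaces. Ohnita \& Pan \cite{OP} proved instability for simply connected $\delta(n)$-pinched manifolds. Recently, Han \& Wen obtained another pinching theorem \cite{HW2}, and treated products of spheres and conformally round spheres whose conformal factor satisfies a differential inequality \cite{HW1}. All of these results start from a special geometry.

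The comparison with harmonic maps leads to two basic questions. A closed manifold is {\em harmonically unstable} if it is neither the domain nor the target of a nonconstant weakly stable harmonic map between closed manifolds. Such a manifold has $\pi_1=\pi_2=0$, and the symmetric spaces named above all have this property \cite{HoW,Oh}. First, which closed manifolds carry a Yang--Mills unstable metric? The evident obstruction is $b_2\ne0$, since a connection with harmonic curvature on a line bundle minimizes the energy. Second, for simply connected manifolds, does Yang--Mills instability imply harmonic instability?

We answer the second question negatively. We answer the first completely for a strong form of instability, modelled on the notion of Howard \& Wei \cite{HoW} for maps. Call $(M,g)$ {\em strongly Yang--Mills unstable} if it is Yang--Mills unstable and every connection can be given arbitrarily small energy by a bundle automorphism covering a diffeomorphism isotopic to the identity. Our main result (proved in Sections \ref{conformal} and \ref{topology}) is the following.

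\begin{theorem}\label{main}
For a closed connected manifold $M$ of dimension $n\ge5$, the following are equivalent:
\begin{enumerate}
\item $\pi_1(M)$ is free (possibly trivial) and $\pi_2(M)=\pi_3(M)=\pi_4(M)=0$;
\item $M$ has a Morse function $f$ with no critical point of index $2$, $3$ or $4$;
\item every conformal class on $M$ contains a strongly Yang--Mills unstable metric;
\item $M$ carries a strongly Yang--Mills unstable metric.
\end{enumerate}
Given any $f$ as in $(2)$ and any metric $g$, for each sufficiently large $t$ all metrics in a $C^2$-neighbourhood of $e^{-2tf}g$ are strongly Yang--Mills unstable.
\end{theorem}

In particular, this applies to every closed $4$-connected manifold, including those with no metric of positive scalar curvature. One might expect four-dimensional cohomology to force the existence of stable connections, since characteristic classes of degree four bound the energy from below. It does not.

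\begin{theorem}\label{codim4}
Let $M$ be closed and connected of dimension $n\ge8$. Suppose that $M$ contains a closed submanifold $\Sigma$ of codimension four such that $M\setminus\Sigma$ satisfies condition $(1)$. Then every conformal class on $M$ contains a Yang--Mills unstable metric. This holds for $M=\HP^m$, $m\ge2$.
\end{theorem}

The second question is settled by the next result, already on $S^7$.

\begin{theorem}\label{harmonic}
Let $M^n$ be as in Theorem \ref{main} and satisfy $(1)$, and let $1\le k\le n-6$. Then every conformal class on $M$ contains a strongly Yang--Mills unstable metric with a strictly stable embedded minimal $k$-sphere. For $k=1$ this metric is not harmonically unstable.
\end{theorem}

The proofs add a first variation, of the kind used in Price's monotonicity formula \cite{Pr}, to the second variations of Simons. The resulting operator is the generator of a stochastic flow; the relation between such flows and the Lawson--Simons argument is due to Elworthy \& Rosenberg \cite{ER}. A conformal factor $e^{-2tf}$ then localizes the required inequality at the critical points of $f$, as in Witten's deformation of the de Rham complex \cite{Wi}. At a minimum of $f$, the computation is related to the instability of shrinking Yang--Mills solitons under translations \cite{KS}.

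\section{A pointwise criterion for instability}
\label{criterion}

We first reduce Yang--Mills instability to an inequality between tensors on the base, in which neither the bundle nor the connection appears. Throughout, $M$ is closed and connected of dimension $n\ge5$, and need not be orientable. Metrics and connections are smooth.

\subsection{Variations by diffeomorphisms}

Let $P\to M$ be a principal bundle with compact structure group, and fix an invariant inner product on its Lie algebra. The energy of a connection $A$ is
\[
\YM_g(A)=\int_M|F_A|_g^2\,dv_g,\qquad |F|_g^2=\sum_{i<j}|F_{ij}|^2,
\]
where components refer to an orthonormal frame. A critical point is a {\em Yang--Mills connection}, and it is {\em weakly stable} if the Hessian of $\YM_g$ at $A$ is nonnegative.

Consider fields of quadratic forms on $\Lambda^2T^*M$ with values in the densities of $M$. They can be pulled back by diffeomorphisms, so they have Lie derivatives. Since densities have a sign, inequalities between such fields make sense. We evaluate them on $2$-forms with values in a Euclidean vector bundle by summing over an orthonormal basis of the fibre. The basic example is
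\[
\Phi_g(F)=|F|_g^2\,dv_g,
\]
which satisfies
\begin{equation}\label{natural}
\varphi^*\Phi_g=\Phi_{\varphi^*g},\qquad \Phi_{e^{2u}g}=e^{(n-4)u}\Phi_g .
\end{equation}
Let $X$ be a vector field. At a given point, choose an orthonormal basis in which $\frac12\Lie{X}g$ is diagonal, with entries $s_1,\dots,s_n$. Differentiating the volume density and the two inverse metrics in $\Phi_g$ gives
\begin{equation}\label{first}
(\Lie{X}\Phi_g)(F)=\sum_{i<j}\Big(\sum_{l=1}^n s_l-2s_i-2s_j\Big)|F_{ij}|^2\,dv_g .
\end{equation}

\begin{lemma}\label{variation}
If $A$ is a weakly stable Yang--Mills connection, then for every vector field $X$,
\[
\int_M(\Lie{X}\Phi_g)(F_A)=0,\qquad \int_M(\Lie{X}^2\Phi_g)(F_A)\ge0 .
\]
\end{lemma}

\begin{proof}
If $\wt\varphi$ is an automorphism of $P$ covering $\varphi$, a change of variables gives
\begin{equation}\label{change}
\YM_g\big((\wt\varphi^{-1})^*A\big)=\YM_{\varphi^*g}(A)=\int_M(\varphi^*\Phi_g)(F_A).
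\end{equation}
Apply this to the flow of the horizontal lift of $X$, which produces a smooth path of connections through $A$. Since $A$ is critical, the first derivative of the energy along this path vanishes at $A$, and the second derivative is the Hessian evaluated on the velocity of the path.
\end{proof}

\subsection{Simons metrics}

\begin{definition}
We call $g$ a {\em Simons metric} if there are vector fields $Y,X_1,\dots,X_m$ such that
\[
Q=\Lie{Y}\Phi_g+\sum_{a=1}^m\Lie{X_a}^2\Phi_g
\]
is negative definite on a dense subset of $M$. It is a {\em strict} Simons metric if $Q$ can be made negative definite everywhere.
\end{definition}

For fixed vector fields, $Q$ depends continuously on the $2$-jet of $g$. Thus the strict Simons metrics form a $C^2$-open set.

\begin{example}
On the unit sphere, take $Y=0$ and let $X_a$ be the gradients of the coordinate functions $x_a$ of $\R^{n+1}$. Then $\Lie{X_a}\Phi_g=-(n-4)x_a\Phi_g$, so
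\[
Q=\big((n-4)^2-n(n-4)\big)\Phi_g=-4(n-4)\Phi_g .
\]
This is the computation behind Simons' theorem.
\end{example}

\begin{prop}\label{simons}
A Simons metric is Yang--Mills unstable. A strict Simons metric is strongly Yang--Mills unstable.
\end{prop}

\begin{proof}
Let $A$ be a weakly stable Yang--Mills connection. By continuity $Q\le0$ everywhere, while $\int_MQ(F_A)\ge0$ by Lemma \ref{variation}. Hence $Q(F_A)\equiv0$. So $F_A$ vanishes on a dense set, and therefore everywhere.

Now suppose that $Q$ is negative definite everywhere. Let $\varphi^a_s$ and $\psi_s$ be the flows of $X_a$ and $Y$. Uniformly on $M$,
\[
\psi_{s^2}^*\Phi_g+\sum_a\big((\varphi^a_s)^*\Phi_g+(\varphi^a_{-s})^*\Phi_g\big)=(2m+1)\Phi_g+s^2Q+O(s^3).
\]
For a fixed small $s>0$, the right side is at most $(2m+1)\theta\,\Phi_g$ with $0<\theta<1$. Each of these $2m+1$ diffeomorphisms lifts to $P$, and \eqref{change} holds for every connection. So for any $A$, one of the lifts transforms $A$ into a connection of energy at most $\theta\,\YM_g(A)$. Iterating proves the second assertion.
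\end{proof}

\section{Conformal deformation by a Morse function}
\label{conformal}

This section contains the construction of Simons metrics. For Theorems \ref{codim4} and \ref{harmonic} we need to allow local maxima along submanifolds.

\begin{definition}\label{admissible}
A smooth function $f$ on $(M,g)$ is {\em admissible} if its critical set is a finite disjoint union of:
\begin{enumerate}
\item[(i)] nondegenerate critical points whose index is not $2$, $3$ or $4$;
\item[(ii)] closed connected $g$-minimal submanifolds of codimension at least $4$, along which $\Hess f$ is negative definite on the normal bundle.
\end{enumerate}
\end{definition}

\begin{theorem}\label{deformation}
If $f$ is admissible on $(M,g)$, then $e^{-2tf}g$ is a Simons metric for all sufficiently large $t$. It is strict if no component of type {\rm(ii)} has codimension exactly $4$.
\end{theorem}

\subsection{The basic identity}

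Write $\Phi=\Phi_g$ and $\tau=(n-4)t>0$. By \eqref{natural}, the field associated with $e^{-2tf}g$ is $e^{-\tau f}\Phi$. Given vector fields $Y,X_a$ independent of $\tau$, we test the new metric with $Y$ and $\tau^{-1/2}X_a$. That is, we set
\[
Q_\tau=\Lie{Y}(e^{-\tau f}\Phi)+\frac1\tau\sum_a\Lie{X_a}^2(e^{-\tau f}\Phi).
\]
The Leibniz rule gives
\begin{equation}\label{identity}
e^{\tau f}Q_\tau=-\tau\,w\,\Phi+B+\frac1\tau\sum_a\Lie{X_a}^2\Phi,
\end{equation}
where
\begin{align*}
w&=Yf-\sum_a(X_af)^2,\\
B&=\Lie{Y}\Phi-\sum_a(X_aX_af)\,\Phi-2\sum_a(X_af)\,\Lie{X_a}\Phi .
\end{align*}
The first term of \eqref{identity} dominates wherever $w>0$. Since $w$ vanishes on the critical set of $f$, the work lies in choosing the vector fields there.

\subsection{Local models}

\begin{lemma}\label{point}
Near a critical point $p$ of type {\rm(i)}, there are vector fields $Y,X_1,\dots,X_n$ such that $w>0$ away from $p$ and $B$ is negative definite at $p$.
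\end{lemma}

\begin{proof}
Choose coordinates centred at $p$ with $g_{ij}(p)=\delta_{ij}$ and
\[
f=f(p)+\frac12\sum_ih_ix_i^2+O(|x|^3),\qquad h_i\ne0 .
\]
Take $Y=\sum_iy_ix_i\partial_i$ and $X_i=c_i\partial_i$, with constants $y_i,c_i$. Then
\[
w=\sum_i(y_i-c_i^2h_i)\,h_ix_i^2+O(|x|^3).
\]
At $p$ we have $df=0$ and $\frac12\Lie{Y}g=\operatorname{diag}(y_1,\dots,y_n)$. By \eqref{first}, it follows that $B(F)=\sum_{i<j}b_{ij}|F_{ij}|^2dv_g$ at $p$, where
\[
b_{ij}=\sum_l(y_l-c_l^2h_l)-2y_i-2y_j .
\]
Put $\varepsilon=1/(2n)$. There are two cases.
\begin{itemize}
\item Index at least $5$. Take all $c_i=0$. Let $y_i=-1$ if $h_i<0$, and $y_i=\varepsilon$ if $h_i>0$. Then $b_{ij}\le-5+n\varepsilon+4<0$.
\item Index at most $1$. If $h_i>0$, take $y_i=1$ and $c_i^2h_i=1-\varepsilon$. If $h_i<0$, take $y_i=-\varepsilon$ and $c_i=0$. At most one $y_i$ is negative, so $y_i+y_j\ge1-\varepsilon$ for $i\neq j$. Thus $b_{ij}\le n\varepsilon-2(1-\varepsilon)<0$.
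\end{itemize}
In both cases $y_i-c_i^2h_i$ is nonzero and has the sign of $h_i$, so $w>0$ on a punctured neighbourhood of $p$.
\end{proof}

\begin{lemma}\label{tube}
Let $\Sigma$ be a component of type {\rm(ii)} of codimension $q$. Let $r$ be the distance to $\Sigma$, and set $Y=-\nabla(r^2/2)$. There are constants $c,C>0$ such that near $\Sigma$,
\[
Yf\ge c\,r^2,\qquad \Lie{Y}\Phi\le(4-q+Cr^2)\,\Phi .
\]
\end{lemma}

\begin{proof}
Consider the geodesic leaving $\Sigma$ with unit normal velocity $\nu$. Along it, $Yf=-r^2\Hess f(\nu,\nu)+O(r^3)$, which gives the first inequality.

Let $S=\Hess(r^2/2)$, so that $\frac12\Lie{Y}g=-S$. We compute $S$ in a parallel frame along the geodesic. We have $S\partial_r=\partial_r$, and $SJ=rJ'$ for each Jacobi field $J\perp\partial_r$ that comes from a variation through unit speed normal geodesics. These Jacobi fields are spanned by two kinds:
\begin{align*}
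J&=e-rA_\nu e+O(r^2), & J'&=-A_\nu e+O(r), && e\in T\Sigma,\\
J&=re+O(r^3), & J'&=e+O(r^2), && e\perp T\Sigma,\ e\perp\nu,
\end{align*}
where $A_\nu$ is the shape operator. With respect to the tangent and normal spaces of $\Sigma$, therefore,
\[
S=\begin{pmatrix}-rA_\nu&0\\0&I_q\end{pmatrix}+O(r^2),
\]
uniformly in $\nu$. For small $r$, every eigenvalue of $S$ is at most $1+O(r^2)$. Since $\Sigma$ is minimal, $\tr S=q+O(r^2)$. The second inequality now follows from \eqref{first}.
\end{proof}

\subsection{Proof of Theorem \ref{deformation}}

Using a partition of unity, patch the local fields $Y$ of Lemmas \ref{point} and \ref{tube} with $\nabla f$. This gives a global field $Y$ that agrees with the models near the critical set and satisfies $Yf>0$ off the critical set.

For each point $p$ of type (i), choose a small ball on which $Y$ is the model field and Lemma \ref{point} applies. We take these balls disjoint from each other and from a neighbourhood of the components of type (ii). Multiply the fields $X_i$ at $p$ by a cutoff function with values in $[0,1]$, supported in the ball and equal to $1$ near $p$. Let $\{X_a\}$ be the collection of all fields so obtained. Cutting off can only decrease $\sum_a(X_af)^2$, so $w\ge0$ on $M$, with equality exactly on the critical set.

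We now estimate \eqref{identity} in three regions, all independent of $\tau$.
\begin{itemize}
\item On an open neighbourhood of the points of type (i), $B\le-\delta\Phi$ for some $\delta>0$. There $e^{\tau f}Q_\tau\le(-\delta+C/\tau)\Phi$, which is negative definite for large $\tau$.
\item On an open neighbourhood of a component $\Sigma$ of type (ii), all $X_a$ vanish, and Lemma \ref{tube} gives
\[
e^{\tau f}Q_\tau=\Lie{Y}\Phi-\tau(Yf)\Phi\le\big(4-q-(c\tau-C)r^2\big)\Phi .
\]
For $\tau>C/c$ this is negative definite off $\Sigma$, and also on $\Sigma$ if $q\ge5$.
\item On the compact complement of these neighbourhoods, $w\ge w_0>0$. For $\tau\ge1$ we get $e^{\tau f}Q_\tau\le(C-\tau w_0)\Phi$, which is negative definite for large $\tau$.
\end{itemize}
Thus for large $\tau$, the field $Q_\tau$ is negative definite away from the components of type (ii) of codimension $4$. \qed

\section{Topology of unstable manifolds}
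\label{topology}

We now determine when admissible functions exist, and prove Theorems \ref{main} and \ref{codim4}. A tilde over a subset of a manifold denotes its preimage in the universal cover.

\subsection{Existence of the Morse function}

We use three classical results.
\begin{itemize}
\item (Wall \cite{Wa}) Let $W^n$ be a compact connected cobordism such that $(W,\partial_-W)$ is $r$-connected, with $r\le n-4$. Then $W$ has a handle decomposition on $\partial_-W$ with no handles of index $\le r$.
\item An $h$-cobordism of dimension at least $6$ with free fundamental group is a product. This is the $s$-cobordism theorem together with the vanishing of the Whitehead group of a free group \cite{Mi2,St}.
\item A smooth homotopy $5$-sphere is diffeomorphic to $S^5$ \cite[\S9]{Mi1}.
\end{itemize}

\begin{prop}\label{handles}
Condition $(1)$ of Theorem \ref{main} implies condition $(2)$.
\end{prop}

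\begin{proof}
Embed a wedge of circles representing a free basis of $\pi=\pi_1(M)$, or a point if $\pi$ is trivial. Let $U$ be a regular neighbourhood, consisting of one $0$-handle and some $1$-handles, and let $W=M\setminus\operatorname{int}U$. By general position, the inclusions of $\partial U$, $U$ and $W$ into $M$ induce isomorphisms on $\pi_1$. The space $\wt U$ is contractible and $\wt M$ is $4$-connected, so
\[
H_j(\wt W,\partial\wt U)=H_j(\wt M,\wt U)=0\qquad(j\le4).
\]
By the relative Hurewicz theorem, $(W,\partial U)$ is $4$-connected. If $n\ge8$, Wall's theorem builds $M$ from $U$ with handles of index at least $5$, as required.

Let $n=6$ or $7$. Take a disjoint second neighbourhood $U'$ of the same kind, and let $V=M\setminus\operatorname{int}(U\cup U')$. Both boundary components of $V$, and $V$ itself, have fundamental group $\pi$. Relative to its boundary, $U'$ has only handles of index $n-1$ and $n$, so $H_j(\wt U',\partial\wt U')=0$ for $j\le4$. The exact sequence of the triple $(\wt M,\wt U\cup\wt V,\wt U)$ then shows that $(V,\partial U)$ is $3$-connected. By symmetry, so is $(V,\partial U')$. Poincar\'e--Lefschetz duality with local coefficients now gives $H_j(V,\partial U;\Z\pi)=0$ for $j\ge n-3$, and hence for all $j$. The same holds for $\partial U'$. Thus $V$ is an $h$-cobordism, and so a product. Consequently $M$ has handles of index $0$, $1$, $n-1$ and $n$ only.

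Finally, let $n=5$. Then $H^1_c(\wt M)\cong H_4(\wt M)=0$, so $\wt M$ has at most one end. A nontrivial free group has at least two ends, so $\pi$ is trivial. Hence $M$ is a homotopy sphere, and is diffeomorphic to $S^5$.
\end{proof}

\subsection{The converse}

The next argument follows the method used by White \cite{Wh} for energies of maps. Fix a smooth triangulation of $M$ and an integer $1\le k<n$. We need the following form of the Federer--Fleming deformation theorem \cite{FF}: there is an $\eta>0$ such that any Lipschitz map from a finite $k$-complex to $M$, whose image has $k$-dimensional measure less than $\eta$, is homotopic to a map into the $(k-1)$-skeleton. (Radial projections from suitable points push the image into the $k$-skeleton and increase its measure by a bounded factor. It then omits an interior point of each $k$-simplex.)

\begin{prop}\label{converse}
Condition $(4)$ of Theorem \ref{main} implies condition $(1)$.
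\end{prop}

\begin{proof}
Embed $M$ in $\R^N$. The forms $x_a\,dx_b$, $a<b$, are the components of a connection on a trivial torus bundle, with curvature $(dx_a\wedge dx_b)_{a<b}$. By strong instability, there are diffeomorphisms $\varphi_\nu$ isotopic to the identity with
\[
\int_M|\Lambda^2d\varphi_\nu|^2\,dv_g\longrightarrow0 .
\]
Let $\mu_1\ge\mu_2\ge\cdots$ be the singular values of $d\varphi_\nu$, and put $J_{k,\nu}=\mu_1\cdots\mu_k$. For $k\ge2$ we have $J_{k,\nu}\le(\mu_1\mu_2)^{k/2}$. By H\"older's inequality,
\begin{equation}\label{jacobian}
\int_MJ_{k,\nu}\,dv_g\longrightarrow0\qquad(k=2,3,4).
\end{equation}

Fix one of these $k$, and let $h:K\to M$ be a piecewise smooth map of a finite $k$-complex. Let $\Pi$ be the nearest point projection from a tubular neighbourhood of $M$ in $\R^N$. For $v$ in a small ball $D\subset\R^N$ about $0$, the map $h_v=\Pi(h+v)$ is homotopic to $h$ and has a uniformly bounded Lipschitz constant. By Fubini's theorem,
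\[
\int_D\operatorname{vol}_k(\varphi_\nu\circ h_v)\,dv
\le C\int_K\int_DJ_{k,\nu}\big(\Pi(h(z)+v)\big)\,dv\,dz
\le C'\int_MJ_{k,\nu}\,dv_g ,
\]
with constants independent of $\nu$. By \eqref{jacobian} and the deformation theorem, $h$ is homotopic to a map into the $(k-1)$-skeleton of $M$.

Apply this first to the inclusion of the $2$-skeleton. It induces an isomorphism on $\pi_1$, which now factors through the fundamental group of a graph. So $\pi_1(M)$ embeds in a free group, and is free.

Next apply it to maps $S^k\to M$ for $k=2,3,4$. A lift of such a map to $\wt M$ is homotopic into the $(k-1)$-skeleton of $\wt M$, so its class in $H_k(\wt M)$ is zero. The Hurewicz theorem gives successively $\pi_2=0$, $\pi_3=0$ and $\pi_4=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{handles} gives $(1)\Rightarrow(2)$. A function $f$ as in (2) is admissible for every metric $g$. By Theorem \ref{deformation}, $e^{-2tf}g$ is a strict Simons metric for large $t$, and so are all $C^2$-nearby metrics. With Proposition \ref{simons}, this gives (3) and the last assertion. The implication $(3)\Rightarrow(4)$ is trivial, and $(4)\Rightarrow(1)$ is Proposition \ref{converse}.
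\end{proof}

\begin{remark}
The proof shows that (1) is also equivalent to the existence of a strict Simons metric. Thus Theorem \ref{main} determines exactly the manifolds on which Simons' averaging argument can yield a strict pointwise inequality.
\end{remark}

\begin{example}
Every homotopy sphere of dimension at least $5$ satisfies (1). Some of these, for instance in dimensions $9$ and $10$, admit no metric of positive scalar curvature \cite{Hi}. For $n\ge6$, connected sums of copies of $S^1\times S^{n-1}$ satisfy (1), so every finitely generated free group occurs in Theorem \ref{main}.
\end{example}

\subsection{Manifolds with four-dimensional cohomology}

\begin{proof}[Proof of Theorem \ref{codim4}]
Any closed submanifold of dimension $d\ge1$ can be made minimal within a given conformal class. Indeed, if $H$ is the trace of its second fundamental form for $g$, then the trace for $e^{2u}g$ is
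\begin{equation}\label{mean}
e^{-2u}\big(H-d\,(\nabla u)^\perp\big),
\end{equation}
and the normal derivative of $u$ can be prescribed freely. So we may assume that $\Sigma$ is $g$-minimal.

Let $T$ be a closed tubular neighbourhood of $\Sigma$. The compact manifold $M_0=M\setminus\operatorname{int}T$ is connected and satisfies (1). Choose $U\subset\operatorname{int}M_0$ as in the proof of Proposition \ref{handles}. The same argument shows that $(M_0\setminus\operatorname{int}U,\partial U)$ is $4$-connected. Since $n\ge8$, Wall's theorem gives a Morse function on $M_0$ with no critical point of index $2$, $3$ or $4$, and with $\partial T$ as its regular top level set. Extend it over $T$ as a strictly decreasing function of the distance $r$ to $\Sigma$, equal to $\text{const}-r^2$ near $\Sigma$ and with no other critical points. The result is admissible. Theorem \ref{deformation} and Proposition \ref{simons} complete the proof.

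For $M=\HP^m$, take $\Sigma=\HP^{m-1}$, whose complement is $\R^{4m}$.
\end{proof}

\begin{example}
Let $g$ be the symmetric metric on $\HP^m$, $m\ge2$. It is not Yang--Mills unstable, since its canonical connection is weakly stable \cite{La,KOT}. The function
\[
f([q_0:\dots:q_m])=-|q_0|^2/|q|^2
\]
has one nondegenerate minimum, and its other critical points form the totally geodesic $\HP^{m-1}$, on which the normal Hessian is negative definite. So $e^{-2tf}g$ is Yang--Mills unstable for large $t$.

On the tautological $Sp(1)$-bundle, the energy nevertheless has a positive lower bound. Indeed, if $\Omega$ is the fundamental $4$-form, then $\int\tr(F_A\wedge F_A)\wedge\Omega^{m-1}$ is a nonzero constant, and is bounded in absolute value by a multiple of the energy. For the deformed metric, this bundle has no smooth local minimizer.
\end{example}

Theorem \ref{codim4} also applies to $S^4\times S^{n-4}$ for $n\ge9$, with $\Sigma=\{pt\}\times S^{n-4}$.

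\section{Comparison with harmonic instability}
\label{comparison}

A submanifold along which $f$ has a local maximum is a local minimum of the conformal factor $e^{-2tf}$. We use this to place stable minimal submanifolds inside Yang--Mills unstable manifolds.

\begin{proof}[Proof of Theorem \ref{harmonic}]
Let $f_0$ be a Morse function as in Theorem \ref{main}(2). Near a maximum, choose coordinates $(z,y)\in\R^{k+1}\times\R^{n-k-1}$ with $f_0=c-|z|^2-|y|^2$.

Choose a compactly supported smooth function $\beta$ on $[0,\infty)$ with $\beta'(0)=-2$, such that $\beta'(s)=-1$ has exactly one solution $s_0$, and $\beta''(s_0)>0$. Let $\chi$ be a cutoff function on $[0,\infty)$ with small support, equal to $1$ near $0$. For small $\varepsilon>0$, set
\[
f=f_0-\varepsilon^2\beta\big(|z|^2/\varepsilon^2\big)\,\chi\big(|y|^2\big).
\]
The modification is supported in the coordinate chart. There $\partial_yf=-2(1+\varepsilon^2\beta\chi')\,y$, so for small $\varepsilon$ all critical points in the chart have $y=0$. Near $y=0$,
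\[
f=c-|y|^2-\varepsilon^2\big(s+\beta(s)\big),\qquad s=|z|^2/\varepsilon^2 .
\]
The critical set in the chart therefore has two parts:
\begin{itemize}
\item the origin, which is nondegenerate of index $n-k-1\ge5$;
\item the $k$-sphere $\Sigma=\{y=0,\ |z|^2=\varepsilon^2s_0\}$, of codimension at least $6$, along which the normal Hessian is negative definite.
\end{itemize}
By \eqref{mean}, the given conformal class contains a metric $g$ for which $\Sigma$ is minimal. Then $f$ is admissible. By Theorem \ref{deformation} and Proposition \ref{simons}, the metric $g_t=e^{-2tf}g$ is strongly Yang--Mills unstable for large $t$.

The $g_t$-volume of a $k$-dimensional submanifold is the integral of $e^{-ktf}$ against its $g$-volume. Since $df=0$ along $\Sigma$, the sphere $\Sigma$ is also $g_t$-minimal. Its second variation in a normal direction $V$ is
\[
e^{-ktf(\Sigma)}\Big(I_g(V,V)-kt\int_\Sigma\Hess f(V,V)\Big),
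\]
where $I_g$ is the index form for $g$. We have $I_g(V,V)\ge-C\int_\Sigma|V|^2$, and $\Hess f$ is negative definite on normal vectors. So $\Sigma$ is strictly stable for large $t$.

When $k=1$, a constant speed parametrization of $\Sigma$ is a nonconstant weakly stable harmonic map $S^1\to(M,g_t)$.
\end{proof}

\section{Conclusions}
\label{conclusions}

Strong Yang--Mills instability in dimension at least five places no restriction on the conformal class, and its only restriction on the manifold is that $\pi_1$ be free and $\pi_2=\pi_3=\pi_4=0$. It implies neither the existence of a metric of positive scalar curvature nor harmonic instability. For instability in the ordinary sense, we have proved sufficient conditions that allow four-dimensional cohomology, but not a full classification. The following questions remain.
\begin{enumerate}
\item Does every closed $3$-connected manifold of dimension at least five carry a Yang--Mills unstable metric? Theorem \ref{codim4} needs the homology in codimension four to be carried by disjoint smooth submanifolds.
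\item Does a simply connected compact simple Lie group of rank at least two carry a Yang--Mills unstable metric, and is the bi-invariant metric one? Since $\pi_3\ne0$, such a group has no strict Simons metric.
\item Do the Yang--Mills unstable metrics on $\HP^m$, $m\ge2$, have nonempty interior in the space of metrics?
\end{enumerate}

\end{document}
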